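\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A sharp crossing number bound for positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a prime positive knot with Casson invariant $a_2$ has crossing
number at most $2a_2+1$, and that equality holds exactly for the positive twist
knots. This halves the constant in a bound of Stoimenow and settles a conjecture
of Nakamura on the $\Delta$-unknotting number. The proof counts the pairs of
crossings in the Polyak--Viro formula, which correspond to the Jaeger
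quasi-trees, in the sense of K\'alm\'an and T\'othm\'er\'esz, that omit two
edges of the Seifert graph. The single basepoint on which they depend is moved
to the start of a simple loop at each step of an induction.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Setup and background}
A knot is \emph{positive} if it has a diagram in which every crossing is
positive. We write $c(K)$ for the crossing number of the knot $K$ and
\[\nabla_K(z)=1+a_2(K)z^2+a_4(K)z^4+\cdots\]
for its Conway polynomial. The coefficient $a_2$ is the \emph{Casson invariant}.
For a positive knot all coefficients are non-negative \cite{Cr}. K\'alm\'an and
T\'othm\'er\'esz \cite{KT} derive this from an expansion of the Homfly
polynomial whose only auxiliary datum is one basepoint. Wherever that point is
placed on a positive diagram, the coefficient of $z^k$ counts the \emph{Jaeger
quasi-trees} of the Seifert graph that omit $k$ edges.

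One expects a large positive diagram to have many such quasi-trees. Stoimenow
\cite{St} proved that a reduced positive knot diagram has at most $4a_2$
crossings. In particular $c(K)\le 4a_2(K)$ for every positive knot. This is far
from the ratio seen in examples. The \emph{positive twist knots}
\[T_1=3_1,\qquad T_2=5_2,\qquad T_3=7_2,\qquad T_4=9_2,\qquad\dots\]
have $a_2(T_n)=n$ and $c(T_n)=2n+1$.

The same question has come up for the \emph{$\Delta$-unknotting number}
$u^\Delta(K)$, the least number of $\Delta$-moves \cite{MN} that turn $K$ into
the unknot. Okada \cite{Ok} showed that one such move changes $a_2$ by $\pm1$,
so that
\begin{equation}\label{eq:okada}
u^\Delta(K)\ge |a_2(K)|.
\end{equation}
See \cite{NNU} for exact values, and \cite{BL} for a comparison of the two
invariants on positive braids. Nakamura \cite{Na} found that in several
families of positive knots, such as the pretzel knots of odd type, the twist
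knots have the least $\Delta$-unknotting number for their crossing number. He
conjectured the corresponding inequality
\begin{equation}\label{eq:conj}
u^\Delta(K)\ge\frac{c(K)-1}{2}
\end{equation}
for all prime positive knots.

\subsection{Results}
We determine the optimal form of Stoimenow's bound.

\begin{thm}\label{thm:main}
A prime positive knot $K$ has a positive diagram with at most $2a_2(K)+1$
crossings. In particular,
\[c(K)\le 2a_2(K)+1,\]
and equality holds if and only if $K$ is one of the twist knots $T_n$.
\end{thm}

Thus all other prime positive knots satisfy $c\le 2a_2$. This is again
attained, for instance by $8_{15}$, whose Conway polynomial is $1+4z^2+3z^4$.

\begin{coroll}\label{cor:delta}
The inequality \eqref{eq:conj} holds for every prime positive knot. It is strict
unless the knot is a twist knot.
\end{coroll}

\begin{coroll}\label{cor:composite}
A positive knot $K$ with $p$ prime factors satisfies $c(K)\le 2a_2(K)+p$. It also
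satisfies $c(K)\le 3a_2(K)$, with equality if and only if $K$ is a connected sum
of positive trefoils.
\end{coroll}

These statements rest on a result about diagrams. The \emph{interlace graph} of
a knot diagram has the crossings as vertices. Two of them are adjacent if the
knot visits them alternately. We call the diagram \emph{prime} if this graph is
connected and has more than one vertex. A \emph{doubled tree} is obtained from a
tree with at least two vertices by replacing each vertex with a pair of
non-adjacent vertices, and each edge with the four edges between the
corresponding pairs.

\begin{thm}\label{thm:diagram}
A prime positive knot diagram has at most $2a_2+2$ crossings. Equality holds if
and only if its interlace graph is a doubled tree.
\end{thm}

We count along a tour from one freely chosen
basepoint. We need only the formula of Polyak and Viro \cite{PV}, which agrees
with the expansion of \cite{KT} at the level of $z^2$; see also \cite{CKR} for the higher
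coefficients. Erasing simple loops, and the reduction move of Lemma
\ref{lem:degree_two}, both appear in \cite{St}. The new ingredient is a sharp
count of the quasi-trees that are lost when a loop is erased. It is strong
enough to pay for all the connected summands into which the diagram then falls.

\subsection*{Outline.}
The introduction ends with an example and a sketch of the argument. Section
\ref{s:prelim} collects what we need about Gauss diagrams and quasi-trees.
Section \ref{s:loop} studies the effect of erasing a loop and proves the
inequality of Theorem \ref{thm:diagram}. Section \ref{s:small} treats the
diagrams that attain this bound or miss it by one. Section \ref{s:proofs}
derives the statements about knots.

\subsection{An example}\label{ss:example}
The standard diagram of $5_2$ visits its crossings in the order
\[\underline{y}\ \overline{y'}\ \underline{x_1}\ \overline{x_2}\ \underline{x_3}\
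\overline{y}\ \underline{y'}\ \overline{x_3}\ \underline{x_2}\ \overline{x_1},\]
where a bar below marks an underpass and a bar above marks an overpass. Put the
basepoint at the beginning of this word. There are two Jaeger quasi-trees that
omit two edges, and they omit $\{y,y'\}$ and $\{y,x_2\}$. Hence $a_2=2$ and
$c=2a_2+1$.

The word $y\,y'\,x_1\,x_2\,y'\,y\,x_2\,x_1$ is that of the standard projection of
the figure-eight knot. If we make its four crossings positive, we get a prime
diagram of the trefoil with $2a_2+2$ crossings. Its interlace graph is the
smallest doubled tree. So Theorem \ref{thm:main} cannot hold for all prime
positive \emph{diagrams}.

\subsection{Sketch of proof}
We put the basepoint at the start of a simple loop $\ell$ and erase $\ell$. If
the rest of the knot crosses $\ell$ in $2k$ points, then $2k+1$ crossings
disappear. The remaining diagram usually has several connected summands, and the
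inductive bound for each of them comes with its own additive constant.

We show that every summand is responsible for enough lost quasi-trees to cancel
its constant (Lemma \ref{lem:piece}). Further quasi-trees are located by looking
at the first and last crossings along $\ell$ (Lemma \ref{lem:forward}). Together
these prove $c\le 2a_2+2$.

If $c\ge2a_2+1$, then these estimates are nearly tight, which forces a vertex of
degree two in the interlace graph. From that we either save a crossing or
recognize a twist knot.

\section{Preliminaries}\label{s:prelim}

\subsection{Gauss diagrams}\label{ss:gauss}
All diagrams are oriented knot diagrams on the sphere, and $c(D)$ is the number
of crossings of $D$. We regard a crossing as a \emph{chord}, whose two
\emph{ends} are its preimages on the parametrizing circle. Two chords are
\emph{interlaced}, or \emph{neighbors}, if their ends alternate. The interlace
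graph is denoted by $\Lambda(D)$. Either arc between the ends of a chord is
mapped to a closed curve, and we use the same name for the arc and the curve.

We will often use the following \emph{parity principle}: if all common points of
two closed curves on the sphere are transverse crossings, then their number is
even. Two classical consequences are these, cf.\ \cite{Ro}.

\begin{lemma}\label{lem:gauss}
Every chord has an even number of neighbors. Two chords that are not interlaced
have an even number of common neighbors.
\end{lemma}

\begin{proof}
Smoothing a crossing gives two closed curves, which cross exactly at its
neighbors. Two chords that are not interlaced cut off disjoint arcs, and the
corresponding closed curves cross exactly at the common neighbors.
\end{proof}

In particular, a prime diagram has at least three crossings.

Fix a basepoint. The \emph{loop} $\ell_u$ of the chord $u$ is the arc between its
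ends that avoids the basepoint. The connected components of $\Lambda(D)$ are
called \emph{pieces}. A piece is \emph{trivial} if it is a single chord. The
\emph{span} of a piece is the union of the loops of its chords, which is an arc.

If a chord of the piece $\Pi'$ has an end inside a loop of another piece, then it
has both ends there. By connectedness, so does every chord of $\Pi'$. Thus spans
are nested or disjoint, and we may speak of \emph{innermost} and \emph{outermost}
pieces. Every chord with an end in the span of an innermost piece belongs to that
piece. Such a span therefore does not cross the rest of the diagram, and it is
cut off by a circle that meets the diagram twice. Repeating this, we see that $D$
is a connected sum with one summand for each piece. Accordingly, we treat pieces
as diagrams in their own right. They are positive if $D$ is.

\subsection{Quasi-trees and the Casson invariant}
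The edges of the Seifert graph of $D$ are the crossings. A spanning subgraph is a
\emph{quasi-tree} if smoothing the omitted crossings leaves a single closed
curve. Its \emph{tour} follows that curve from the basepoint. In a Jaeger
quasi-tree, every omitted crossing is first reached on the understrand
\cite[Section 3]{KT}.

A quasi-tree that omits just $x$ and $y$ has this property exactly when, for a
suitable naming of the two, the knot meets them in the order
\begin{equation}\label{eq:pattern}
\underline{x}\quad\overline{y}\quad\overline{x}\quad\underline{y}.
\end{equation}
The following is the formula of Polyak and Viro \cite{PV} in the case of positive
diagrams. Comparing it with \cite[Corollary 1.2]{KT} shows that all these
quasi-trees are Jaeger.

\begin{thm}\label{thm:PV}
For a positive knot diagram and any basepoint, $a_2$ is the number of pairs of
crossings that are met in the order \eqref{eq:pattern}.
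\end{thm}

We use it in a symmetric form.

\begin{defn}
Two interlaced chords form a \emph{mixed pair} if, starting from the basepoint,
one of them is first met as an overpass and the other as an underpass.
\end{defn}

\begin{coroll}\label{cor:mixed}
For a positive knot diagram and any basepoint, there are exactly $2a_2$ mixed
pairs.
\end{coroll}

\begin{proof}
Turn the diagram over by a rotation of space. This preserves the knot and the
signs, and exchanges overpasses with underpasses. Apply Theorem \ref{thm:PV} to
both diagrams and add.
\end{proof}

\begin{defn}
Let $\Pi$ be a positive diagram whose interlace graph is connected and non-empty.
Put $w(\Pi)=1$ if $\Pi$ has one crossing and $w(\Pi)=2$ otherwise. The
\emph{slack} of $\Pi$ is
\[\delta(\Pi)=2a_2(\Pi)-c(\Pi)+w(\Pi).\]
\end{defn}

A trivial piece has slack $0$, and the inequality of Theorem \ref{thm:diagram}
says that $\delta\ge0$. As $a_2$ is additive under connected sum, every positive
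diagram $D$ satisfies
\begin{equation}\label{eq:additive}
2a_2(D)-c(D)=\sum_\Pi\bigl(\delta(\Pi)-w(\Pi)\bigr),
\end{equation}
where $\Pi$ runs over the pieces of $D$.

\section{Erasing a loop}\label{s:loop}

Throughout this section, $D$ is a prime positive diagram.

\subsection{The count}\label{ss:count}
Among all arcs between the two ends of a chord, let $\ell$ be minimal under
inclusion, and let $x$ be its chord. Then $\ell$ is a simple closed curve from
$x$ to $x$. Let $\gamma$ be the complementary arc, which also runs from $x$ to
$x$. Erasing $\ell$ turns $\gamma$ into a positive diagram $D'$, which we base at
$x$. In this section, loops $\ell_u$, pieces and spans are those of $D'$.

The crossings of $\gamma$ with $\ell$ will be called \emph{marks}. There are $2k$
of them, and $k\ge1$ because $x$ has a neighbor. We number them
$p_1,\dots,p_{2k}$ along $\gamma$, and call $p_i$ \emph{odd} or \emph{even}
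according to $i$. Since $\ell$ is simple, $\gamma$ crosses it in alternating
directions. Since all crossings are positive, $\ell$ passes over at the marks of
one parity and under at the others.

By the parity principle, each loop $\ell_u$ contains an even number $2m_u$ of
marks, and these are consecutive along $\gamma$.

\begin{defn}
A \emph{forward pair} consists of an odd mark and an even mark that occur in the
same order along $\ell$ as along $\gamma$. The number of forward pairs is denoted
by $F$.
\end{defn}

\begin{lemma}\label{lem:count}
We have $2a_2(D)=2a_2(D')+k+F+\sum_u m_u$, where $u$ runs over the chords of
$D'$.
\end{lemma}

\begin{proof}
Base $D$ at a point of $\ell$ just after its start, and sort the mixed pairs.

Those consisting of two chords of $D'$ number $2a_2(D')$. Every mark is first met
on $\ell$. So two marks are interlaced if and only if they have the same order
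along $\ell$ and $\gamma$, and such a pair is mixed if and only if the parities
differ. This gives $F$ pairs.

The neighbors of $x$ are the $2k$ marks. Half of them are odd, so $k$ of them
form a mixed pair with $x$. In the same way, $u$ is interlaced with the $2m_u$
marks on $\ell_u$ and forms a mixed pair with $m_u$ of them.
\end{proof}

For a piece $\Pi$ put $m(\Pi)=\sum_{u\in\Pi}m_u$. As $c(D)=c(D')+2k+1$, Lemma
\ref{lem:count} and \eqref{eq:additive} give
\begin{equation}\label{eq:recursion}
\delta(D)=F-k+1+\sum_\Pi\bigl(m(\Pi)-w(\Pi)+\delta(\Pi)\bigr).
\end{equation}

\begin{remark}
The closure of the braid $(\sigma_1\sigma_2)^4$ has the Gauss word
\[x\;p_3\;p_1\;p_4\;p_2\;x\;u\;p_1\;u'\;p_2\;u''\;u\;p_3\;u'\;p_4\;u''.\]
Here $D'$ is the trefoil, $k=2$, $F=3$ and $m_u=m_{u'}=m_{u''}=1$. Lemma
\ref{lem:count} gives the correct value $2a_2=2+2+3+3=10$.
\end{remark}

\subsection{The contribution of a piece}
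Let $n(\Pi)$ be the number of marks in the span of the piece $\Pi$. Because
$\Lambda(D)$ is connected, some chord of $\Pi$ is interlaced with a mark. Hence
$n(\Pi)\ge2$.

For a mark $p$ in the span, let $d(p)\ge1$ be the number of chords $u\in\Pi$ with
$p\in\ell_u$. We call $p$ \emph{thin} for $\Pi$ if $d(p)=1$ and \emph{thick}
otherwise. The \emph{first edge} of $\Pi$ is the arc of $\gamma$ between the
first two chord ends of $\Pi$, and the \emph{last edge} is the arc between the
last two.

\begin{lemma}\label{lem:thick}
Let $\Pi$ be a non-trivial piece.
\begin{enumerate}
\item[$(i)$] Among the marks in its span, the first and the last one along $\ell$
are thick.
\item[$(ii)$] A mark in its span is thin if and only if it lies on the first edge
or on the last edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a thin mark, and let $u\in\Pi$ be the chord with $p\in\ell_u$. The loop
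of any other chord of $\Pi$ lies entirely before or entirely after $p$ along
$\gamma$.

$(i)$: Suppose that $p$ is the first mark of the span along $\ell$. Choose a
neighbor $t\in\Pi$ of $u$. The mark $p$ cuts $\gamma$ into two arcs; let
$\gamma_0$ be the one that does not contain $\ell_t$. Close $\gamma_0$ up with the
initial arc of $\ell$, from $x$ to $p$.

That arc of $\ell$ does not meet $\ell_t$, by the choice of $p$. A crossing of
$\gamma_0$ with $\ell_t$ is a neighbor of $t$, hence a chord of $\Pi$, whose loop
contains $p$. There is exactly one such chord, namely $u$. This contradicts the
parity principle. For the last mark, use the final arc of $\ell$ instead.

$(ii)$: Suppose that $\Pi-u$ has chords on both sides of $p$. Chords on different
sides are not interlaced and $\Pi$ is connected, so $u$ has a neighbor $t$ before
$p$ and a neighbor $t'$ after $p$. Their only common neighbor is $u$, which
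contradicts Lemma \ref{lem:gauss}. Thus on one side of $p$ there is just a single
chord end of $\Pi$, and $p$ lies on the first or the last edge. The converse is
clear.
\end{proof}

\begin{lemma}\label{lem:piece}
For every piece $\Pi$, the number
\[s(\Pi):=m(\Pi)-w(\Pi)-\Bigl(\frac{n(\Pi)}2-1\Bigr)\]
is non-negative. If $\Pi$ is non-trivial, then
\begin{equation}\label{eq:surplus}
\sum_p\bigl(d(p)-1\bigr)=2+2s(\Pi),
\end{equation}
where $p$ runs over the marks in the span.
\end{lemma}

\begin{proof}
For a trivial piece, $m=n/2$ and $w=1$, so $s=0$. For a non-trivial piece,
$2m(\Pi)=\sum_pd(p)$ and $w=2$, which gives \eqref{eq:surplus}. Since
$n(\Pi)\ge2$, Lemma \ref{lem:thick}$(i)$ provides two distinct thick marks, and
so $s(\Pi)\ge0$.
\end{proof}

\subsection{Forward pairs}
We partition the marks into \emph{blocks}. The marks in the span of an outermost
piece form one block, and a mark that lies in no span is a block by itself.
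Blocks are intervals of the sequence $p_1,\dots,p_{2k}$, so they are ordered
along $\gamma$. Between two consecutive blocks we can choose a \emph{cut point},
that is, a point $q$ of $\gamma$ which is not a mark and lies in no span. The
parts of $\gamma$ before and after $q$ do not cross each other.

Let $f$ be the number of forward pairs whose two marks lie in the same block.

\begin{lemma}\label{lem:forward}
Let $B$ be the block that contains the last mark along $\ell$. Then
\[F\ge k-\frac{|B|}{2}+f.\]
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the first and the last mark along $\ell$, and let $A$ be the
block of $a$.

\smallskip\noindent\emph{Step 1: $A$ does not come after $B$ along $\gamma$.}
Otherwise there is a cut point after $b$ and before $a$. Consider two closed
curves. The first follows $\gamma$ from $x$ to $b$, and then $\ell$ from $b$ to
$x$. The second follows $\ell$ from $x$ to $a$, and then $\gamma$ from $a$ to
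$x$. Their arcs of $\gamma$ do not cross, and their arcs of $\ell$ have no marks
in their interiors. At $x$ they pass along the two strands of the crossing. So
they cross exactly once, which is impossible.

\smallskip\noindent\emph{Step 2.} List the marks along $\ell$. The \emph{initial
run} is the longest initial segment of this list that lies in $A$. The
\emph{final run} is the longest final segment that lies in $B$. We claim that the
initial run contains an odd mark $a'$ and that the final run contains an even
mark $b'$.

Smooth $x$, so that $\ell$ and $\gamma$ run side by side there. The claim only
concerns the two curves, so after a reflection we may assume that $\ell$ is on
the left of $\gamma$. Then $\gamma$ starts on the right of $\ell$. Consequently
$\ell$ crosses $\gamma$ from left to right at odd marks, and from right to left
at even marks.

Give the faces of $D'$ their Alexander numbering, which increases by one when
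$\gamma$ is crossed from left to right. Normalize it so that the two faces at $x$
have the numbers $0$ on the left and $1$ on the right. As we move along $\ell$,
the number starts and ends at $0$. It goes up at odd marks and down at even
marks.

The two faces at a cut point $q$ also have the numbers $0$ and $1$. Indeed, if we
walk beside $\gamma$ from $x$ to $q$, then every crossing that we pass is passed
twice, and the two changes cancel.

Now suppose that two marks that are consecutive along $\ell$ lie in different
blocks, and let $q$ be a cut point between them. The arc of $\ell$ that joins
them lies in a face of $D'$. The boundary of this face is connected and meets
both components of $D'-\{x,q\}$, so it contains $x$ or $q$. Hence the face has a
non-negative number.

It follows that the number is non-negative right after the initial run and right
before the final run. So the initial run cannot consist of even marks only, and
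the final run cannot consist of odd marks only.

\smallskip\noindent\emph{Step 3.} An odd mark in a block before $B$ precedes $b'$
along both $\gamma$ and $\ell$, so the two form a forward pair. By Step 1, an
even mark in a block after $B$ also lies in a block after $A$. So it follows $a'$
along both curves, and the two form a forward pair. All these pairs are distinct,
and none of them lies within a block.

As $p_1$ is odd, at least half of the marks before $B$ are odd. As $p_{2k}$ is
even, at least half of the marks after $B$ are even. We have therefore found at
least $(2k-|B|)/2$ forward pairs besides those counted by $f$.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:main}
With the notation above,
\begin{equation}\label{eq:main}
\delta(D)\ge f+\sum_\Pi\bigl(s(\Pi)+\delta(\Pi)\bigr).
\end{equation}
Every prime positive diagram has non-negative slack.
\end{prop}

\begin{proof}
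By \eqref{eq:recursion}, Lemma \ref{lem:forward} and the definition of $s$,
\[\delta(D)\ge\Bigl[1-\frac{|B|}2+\sum_\Pi\Bigl(\frac{n(\Pi)}2-1\Bigr)\Bigr]
+f+\sum_\Pi\bigl(s(\Pi)+\delta(\Pi)\bigr).\]
Each term $n(\Pi)/2-1$ is non-negative. Moreover, either $|B|=1$ or $|B|=n(\Pi)$
for some piece $\Pi$. Thus the square bracket is non-negative, which proves
\eqref{eq:main}.

The pieces of $D'$ are trivial or prime, and they have fewer crossings than $D$.
The second assertion now follows from Lemma \ref{lem:piece} by induction on
$c(D)$.
\end{proof}

\section{Diagrams of small slack}\label{s:small}

In this section, too, $D$ is a prime positive diagram.

\subsection{Bigons}
Two chords $y,y'$ form a \emph{bigon} if the parametrizing circle has two
disjoint arcs, each joining an end of $y$ to an end of $y'$ and containing no
other chord end.

These two arcs form a simple closed curve, which bounds a face of $D$. Otherwise
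the remaining two arcs of $D$ would lie on opposite sides of it, one running from
$y$ to $y$ and the other from $y'$ to $y'$, and then $y$ would have no neighbor.
Since both crossings are positive, each side of the face passes once over and
once under. Every other chord is interlaced with both of $y,y'$ or with neither.

Pulling the two sides apart deletes $y$ and $y'$ and leaves a positive diagram
$D''$. For a piece $\Pi$ of $D''$, let $e(\Pi)$ be the number of neighbors of $y$
in $\Pi$. Put $\eta=1$ if $y$ and $y'$ are interlaced, and $\eta=0$ otherwise.

\begin{lemma}\label{lem:bigon}
We have $e(\Pi)\ge w(\Pi)$ for each piece $\Pi$ of $D''$, and
\begin{equation}\label{eq:bigon}
\delta(D)=\eta+\sum_\Pi\bigl(e(\Pi)-w(\Pi)+\delta(\Pi)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
As $\Lambda(D)$ is connected, $e(\Pi)\ge1$. Suppose that $\Pi$ is non-trivial and
contains just one neighbor $v$ of $y$. Let $t\in\Pi$ be a neighbor of $v$. Then
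$t$ is not interlaced with $y$, and $v$ is their only common neighbor. This
contradicts Lemma \ref{lem:gauss}.

Choose a basepoint away from the bigon. Then one of $y,y'$ is first met as an
overpass and the other as an underpass. So each of their common neighbors forms a
mixed pair with exactly one of them, and $\{y,y'\}$ is mixed if and only if
$\eta=1$. Therefore
\[2a_2(D)=2a_2(D'')+\eta+\sum_\Pi e(\Pi).\]
Combine this with $c(D)=c(D'')+2$ and \eqref{eq:additive}.
\end{proof}

\begin{lemma}\label{lem:degree_two}
Suppose that the chord $x$ has exactly two neighbors $y$ and $y'$. Then $y$ and
$y'$ form a bigon. If they are not interlaced, then the knot of $D$ has a
positive diagram with $c(D)-1$ crossings.
\end{lemma}

\begin{proof}
Each of the two arcs between the ends of $x$ contains one end of $y$ and one end
of $y'$. Write one of these arcs as $x\,A_1\,y\,A_2\,y'\,A_3\,x$. Any further
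chord with an end in this arc has both ends in it. By Lemma \ref{lem:gauss} it is
interlaced with both of $y,y'$ or with neither. So a chord with an end in $A_2$
has both ends in $A_2$, and since $\Lambda(D)$ is connected, there is no such
chord. The same holds for the other arc of $x$. Thus $y,y'$ form a bigon.

The arcs $A_1$ and $A_3$ cross only themselves and each other. They form a
two-string tangle that lies between $x$ and the bigon. A flype moves $x$ to the
other side of this tangle. It preserves the number of crossings, their signs, and
the orientations along the bigon. We may therefore assume that $A_1$ and $A_3$
contain no crossings.

Now $x\,y\,y'\,x$ is a simple loop. One strand crosses it, and divides its disk
into the bigon and a triangular face with vertices $x,y,y'$. Two sides of the
triangle are directed from $x$ to $y$ and from $y'$ to $x$. If $y$ and $y'$ are
not interlaced, then the third side is directed from $y'$ to $y$, so the triangle
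is not cyclically oriented. Its crossings are positive, so the braid relation
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ applies. This moves the strand
across $x$ and off the loop. The loop becomes a curl, which we remove.
\end{proof}

\subsection{Slack zero and one}
A doubled tree is bipartite. It has at least four vertices of degree two, because
the underlying tree has at least two leaves.

\begin{prop}\label{prop:small}
If $\delta(D)=0$, then $\Lambda(D)$ is a doubled tree. If $\delta(D)=1$, then
$\Lambda(D)$ has a vertex of degree two.
\end{prop}

\begin{proof}
We use induction on $c(D)$. Assume that $\delta(D)\le1$.

\smallskip\noindent\emph{Step 1: $D$ has a bigon.}
Erase a simple loop $\ell$ and use the notation of Section \ref{s:loop}.

Suppose first that $D'$ has no crossings, or that it has a trivial innermost
piece $\{u\}$. Then $\gamma$, respectively $\ell_u$, is a simple closed curve with
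one corner. It bounds a face of $D'$ that $\ell$ meets in a non-empty family of
disjoint arcs, with endpoints at marks. At least two of the resulting regions are
bounded by a single arc of the family. One of these avoids the corner, and it is
a bigon of $D$.

Otherwise let $\Pi$ be an innermost piece, which is non-trivial. Let
$q_1,\dots,q_n$ be the marks in its span, listed along $\gamma$. They all lie in
one block. By Proposition \ref{prop:main},
\[f+s(\Pi)+\delta(\Pi)\le1,\]
and the three terms are non-negative.

\emph{Case 1: $f=0$.}
No pair $\{q_i,q_{i+1}\}$ is forward, so $\ell$ meets these marks in the order
$q_n,\dots,q_1$. By Lemma \ref{lem:thick}$(i)$, both $q_1$ and $q_n$ are thick.
Hence the first and last edges carry no marks, and by Lemma
\ref{lem:thick}$(ii)$ all the $q_i$ are thick. By \eqref{eq:surplus},
\[\sum_i\bigl(d(q_i)-1\bigr)\le4,\]
so $n\le4$.

Recall that each loop contains an even number of consecutive marks. If $n=3$,
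then $d(q_2)=d(q_1)+d(q_3)\ge4$, and the sum is at least $5$. So either $n=2$, or
$n=4$ and $d(q_i)=2$ for all $i$. In both cases $d(q_{n-1})=d(q_n)$. A loop of
$\Pi$ that contains $q_n$ contains $q_{n-1}$, so the two marks lie in the same
loops.

It follows that a chord with an end between $q_{n-1}$ and $q_n$ on $\gamma$ has
both ends there. As $\Pi$ is innermost and connected, there is no such chord.

Next, suppose that there is a mark $r$ between $q_n$ and $q_{n-1}$ on $\ell$. It
lies outside the span of $\Pi$. Follow $\ell$ from $x$ to $r$, and return to $x$
along the part of $\gamma$ that avoids the span. If $u\in\Pi$ and
$q_n\in\ell_u$, then this closed curve crosses $\ell_u$ only at $q_n$, which
contradicts the parity principle. Thus $q_{n-1}$ and $q_n$ form a bigon.

\emph{Case 2: $f=1$.}
Now $s(\Pi)=\delta(\Pi)=0$. By \eqref{eq:surplus} and Lemma
\ref{lem:thick}$(i)$, there are exactly two thick marks in the span. They are the
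first one $\alpha$ and the last one $\beta$ along $\ell$, and
$d(\alpha)=d(\beta)=2$.

We claim that at most three chords $u\in\Pi$ have $m_u>0$. By Lemma
\ref{lem:thick}$(ii)$, at most two loops of $\Pi$ contain a thin mark: the one
containing the first edge and the one containing the last edge. Any other loop
that contains marks contains both $\alpha$ and $\beta$, so there are at most two
of those as well.

If there were four loops with marks, then the first two would be distinct and
would contain neither $\alpha$ nor $\beta$. The first edge and the last edge
would each carry at least two consecutive marks, hence marks of both parities.
Some mark on the first edge would form a forward pair with $\beta$, and some mark
on the last edge would form one with $\alpha$. This contradicts $f=1$ and proves
the claim.

By induction $\Lambda(\Pi)$ is a doubled tree, so it has at least four vertices
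of degree two. One of them has $m_u=0$, and therefore has degree two in
$\Lambda(D)$ as well. Lemma \ref{lem:degree_two} provides a bigon.

\smallskip\noindent\emph{Step 2.}
Let $\{y,y'\}$ be a bigon and apply Lemma \ref{lem:bigon}. From now on, pieces
are those of $D''$. There is at least one, because $c(D)\ge3$. All terms of
\eqref{eq:bigon} are non-negative.

Suppose that $\delta(D)=0$. Then $\eta=0$. Each non-trivial piece $\Pi$ has slack
$0$, so its interlace graph is a doubled tree, and it contains exactly two
neighbors $v,v'$ of $y$. By Lemma \ref{lem:gauss}, every other chord of $\Pi$ is
interlaced with both of $v,v'$ or with neither. In a doubled tree, two such
vertices either form one of the pairs, or they come from two leaves with a common
neighbor. In the latter case the four vertices involved have the same
neighborhood, and we may re-pair them so that $\{v,v'\}$ is a pair.

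Since $y$ has even degree, the number of trivial pieces is even, and we group them
into pairs. Now $\Lambda(D)$ is obtained by joining the pair $\{y,y'\}$ to each
of these pairs and to one pair in each non-trivial piece. So it is a doubled
tree.

Suppose that $\delta(D)=1$. A trivial piece is a vertex of degree two in
$\Lambda(D)$. If a non-trivial piece has $e(\Pi)=2$ and $\delta(\Pi)=0$, then at
least two of its vertices of degree two are not neighbors of $y$, and they have
degree two in $\Lambda(D)$. In the remaining case every piece contributes at
least $1$ to \eqref{eq:bigon}. Then there is only one piece, $\eta=0$, and $y$
has degree $e(\Pi)\le3$. This degree is positive and even, so it is two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
The inequality is Proposition \ref{prop:main}. If equality holds, then
$\Lambda(D)$ is a doubled tree by Proposition \ref{prop:small}.

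Conversely, let $\Lambda(D)$ be a doubled tree. The two neighbors of a vertex of
degree two are not interlaced, and they form a bigon by Lemma
\ref{lem:degree_two}. After deleting it, each piece is either trivial or a
doubled tree with $e(\Pi)=2$. By \eqref{eq:bigon} and induction, $\delta(D)=0$.
\end{proof}

\section{Crossing numbers of positive knots}\label{s:proofs}

The standard diagram of the twist knot $T_n$ is positive, reduced and
alternating. Its Gauss word is
\begin{equation}\label{eq:twist}
y\;y'\;x_1\cdots x_r\;y\;y'\;x_r\cdots x_1,\qquad r=2n-1.
\end{equation}
It has $r+1$ mixed pairs, so $a_2(T_n)=n$. A reduced alternating diagram realizes
the crossing number \cite{Ka,Mu,Th}, so $c(T_n)=2n+1$.

Call a positive diagram \emph{economical} if no positive diagram of the same knot
has fewer crossings.

\begin{prop}\label{prop:economical}
If $D$ is prime and economical, then $\delta(D)\ge1$. If $\delta(D)=1$, then $D$
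represents one of the knots $T_n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:degree_two}, the two neighbors of any vertex of degree two in
$\Lambda(D)$ are interlaced. So $\Lambda(D)$ is not a doubled tree, and
$\delta(D)\ge1$ by Propositions \ref{prop:main} and \ref{prop:small}.

Let $\delta(D)=1$. By Proposition \ref{prop:small} there is a vertex of degree
two. Its neighbors $y,y'$ form a bigon with $\eta=1$. By \eqref{eq:bigon}, each
piece $\Pi$ of $D''$ has $e(\Pi)=w(\Pi)$ and $\delta(\Pi)=0$.

If such a piece were non-trivial, its interlace graph would be a doubled tree.
One of its vertices of degree two would not be a neighbor of $y$. That vertex
would have degree two in $\Lambda(D)$, and its neighbors would not be interlaced.
We have excluded this.

Hence the chords other than $y,y'$ are interlaced with both $y$ and $y'$, and not
with each other. Their number $r$ is odd, because $y$ has even degree. So $D$ has
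the Gauss word \eqref{eq:twist}. Consecutive $x_i$ form bigons, so $D$ is a row
of $r$ crossings closed up by a clasp. As all crossings are positive, it is the
standard diagram of $T_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:delta} and
\ref{cor:composite}]
Let $K$ be a non-trivial positive knot with $p$ prime factors, and let $D$ be an
economical diagram of $K$. Write $D$ as the connected sum of its pieces
$\Pi_1,\dots,\Pi_\kappa$.

Each piece is economical, since otherwise we could replace it with a smaller
positive diagram. In particular, no piece is trivial. By Proposition
\ref{prop:economical},
\[3\le c(\Pi_i)\le 2a_2(\Pi_i)+1.\]
Thus $a_2(\Pi_i)\ge1$, and $\Pi_i$ represents a non-trivial knot. It follows that
$\kappa\le p$ and $\kappa\le a_2(K)$. Summing over the pieces gives
\begin{equation}\label{eq:final}
c(K)\le c(D)\le 2a_2(K)+\kappa.
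\end{equation}

If $K$ is prime, then $\kappa=1$ and we obtain the bound of Theorem
\ref{thm:main}. Equality forces $\delta(D)=1$, so $K=T_n$ by Proposition
\ref{prop:economical}. We saw above that each $T_n$ attains the bound. This proves
Theorem \ref{thm:main}, and Corollary \ref{cor:delta} follows from it by
\eqref{eq:okada}.

Both inequalities of Corollary \ref{cor:composite} follow from \eqref{eq:final}.
If $c(K)=3a_2(K)$, then $\kappa=a_2(K)$. So each piece has $a_2=1$ and three
crossings, which makes it the positive trefoil. Conversely, a connected sum of
$\kappa$ positive trefoils has $a_2=\kappa$ and a reduced alternating diagram
with $3\kappa$ crossings.
\end{proof}

\begin{remark}
Applying Theorem \ref{thm:diagram} to each piece of a reduced positive diagram
gives $c(D)\le 2a_2+2\kappa\le4a_2$, which is Stoimenow's inequality. It is an
equality precisely when every piece is the four-crossing diagram of the trefoil
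from Section \ref{ss:example}.
\end{remark}

\subsection*{AI declaration.}
This paper, including its proofs, was written by an AI system.

\end{document}
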